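\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
\newcommand{\Hcor}{H_{\mathrm{cor}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Simple Construction of Optimal Codes\\ Correcting Localized Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit binary codes that correct up to $k$ deletions confined to an unknown window of length $k$. Bitar, Kas Hanna, Polyanskii and Vorobyev proved that $n$ message bits can be protected against such errors with $\log n+\cO(k\log^2(k\log n))$ redundant bits, with encoding and decoding in time $n\cdot\poly(k\log n)$. We give a short and self-contained proof of their theorem. It needs neither the encoder into pattern-dense strings nor the general edit-correcting code on which the original proof rests. The construction works for every $k$ and has the smaller redundancy $\log n+\cO(k+\log\log n)$, which is asymptotically optimal for $k=o(\log n)$.
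\end{abstract}

\section{Introduction}
A string suffers localized deletions when some of the bits in one window of length $k$ are lost, and the receiver is told neither where the window is nor which of its bits are missing. A burst of at most $k$ consecutive deletions is a special case. Errors that cluster in this way arise in file synchronization and in DNA-based storage.

Levenshtein~\cite{L66} showed that protecting $n$ bits against one deletion costs $\log n+\cO(1)$ redundant bits, and that the Varshamov--Tenengolts (VT) checksum achieves this optimum. For $k$ deletions and insertions in arbitrary positions, the document exchange protocols of Cheng \emph{et al.}~\cite{CJLW} and Haeupler~\cite{H19} give efficient systematic codes with redundancy $\cO(k\log^2(n/k))$.

Bursts are much cheaper to correct. Levenshtein~\cite{L67} treated bursts of length at most two, and Schoeny \emph{et al.}~\cite{SWGY} studied longer bursts and introduced the localized model. Lenz and Polyanskii~\cite{LP} reached redundancy $\log n+\cO_k(\log\log n)$ for a burst of at most $k$ deletions. Their codewords contain a fixed pattern in every short interval. A VT checksum of the gaps between the patterns locates the burst approximately, and a second hash corrects it.

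For localized deletions, Kas Hanna and El Rouayheb~\cite{KE} gave codes with a vanishing probability of failure. Bitar \emph{et al.}~\cite{BKPV} then obtained zero-error codes for all $k=\cO(n/\log^2 n)$, with redundancy $\log n+\cO(k\log^2(k\log n))$ and complexity $n\cdot\poly(k\log n)$. To follow the plan of~\cite{LP} for growing $k$, they use two substantial tools. A three-stage encoder of Sima and Bruck~\cite{SB} makes a family of patterns dense, and the code of~\cite{CJLW} performs the final correction.

The later constructions known to us are stated for fixed $k$. Ye, Sun and Ge~\cite{YSG} simplified the locating step by using locally balanced sequences; over the binary alphabet their method handles up to three deletions. Li \emph{et al.}~\cite{LTLGF} correct an arbitrary substring edit, using a pattern whose gaps are exponential in $k$. Song, Cai and Quek~\cite{SCQ} correct bursts in time nearly linear in $n$ but exponential in $k$. Recently, Ye and Ge~\cite{YG} attained redundancy $\log n+\cO_k(1)$ for localized deletions.

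Our contribution is an elementary proof of the theorem of~\cite{BKPV} in its whole range. We keep the strategy of first locating and then correcting the deletions, but use neither of the two tools.
\begin{itemize}
\item No pattern is forced into the codeword. The encoder only removes long periodic stretches, which takes one pass. Well-spaced markers can then be \emph{computed} from the string by a local rule. The rule is the ruling set algorithm of Awerbuch \emph{et al.}~\cite{AGLP}, with substrings in the role of processor identifiers. The principle that aperiodicity yields markers is familiar from Krieger's marker lemma~\cite{K82}.
\item No code for general edits is needed. Once a Reed--Solomon syndrome is fixed, a block can be confused with only polynomially many others, however large $k$ is. One polynomial evaluation then distinguishes it from all of them. This last step is syndrome compression, due to Sima, Gabrys and Bruck~\cite{SGB}; applying it after a precoding step appears in~\cite{SPCH}.
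\end{itemize}
Apart from basic algebra over $\F_p$, the only result we use without proof is Bertrand's postulate.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:code} contains the construction and its proof, and Section~\ref{sec:concl} closes with an open question.

\section{Preliminaries}\label{sec:prelim}
Logarithms are binary and positions start at $1$. We write $[i,j]$, $[i,j)$ and $(i,j]$ for intervals of integers, which may be empty. A binary string $\x$ has length $|\x|$ and entries $x_t$, and $\x_I$ is its restriction to an interval $I$. Concatenation is written $(\x,\y)$, and $\mathbf 0^k$ is the string of $k$ zeros.

\begin{definition}
A code \emph{corrects deletions localized in a window of length $k$} if the message can be recovered after any subset of any $k$ consecutive positions has been deleted from its codeword.
\end{definition}

\begin{definition}
Let $d:=|\x|-|\y|\in[1,k]$ and $i\in[1,|\x|-k+1]$. We write $\x\to_i\y$ if
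\begin{equation}\label{eq:edit}
x_t=y_t\quad\text{for }t<i,\qquad\qquad x_t=y_{t-d}\quad\text{for }t\ge i+k .
\end{equation}
This holds whenever $\y$ arises from $\x$ by $d$ deletions in the window $[i,i+k)$.
\end{definition}

\begin{definition}
A string $\w$ is \emph{periodic} if there is an $e\in[1,k]$, called a period, such that $w_t=w_{t+e}$ whenever both entries exist.
\end{definition}

Substrings of a periodic string are periodic, and $(1,\mathbf 0^k)$ is not periodic. We use four lengths, each of size $\poly(k\log n)$:
\[
\ell:=2k+1+\lceil\log k\rceil+\lceil\log n\rceil,\qquad
L:=6\ell,\qquad \Delta:=2(k+1)L,\qquad M:=50\Delta^3 .
\]

\section{Code construction}\label{sec:code}
We prove the following theorem, in which all implied constants are absolute.

\begin{theorem}\label{thm:main}
For all $n\ge4$ and $k\ge1$, there is a code with message length $n$ and codeword length $N$ that corrects deletions localized in a window of length $k$, where
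\[
N-n=\log n+\cO(k+\log\log n).
\]
Its encoder and decoder are deterministic and run in time $n\cdot\poly(k\log n)$.
\end{theorem}

Two comments relate this bound to known ones.
\begin{itemize}
\item Since $k+\log\log n\le 2k\log^2(k\log n)$, Theorem~\ref{thm:main} contains~\cite[Theorem~1]{BKPV}.
\item Any such code has redundancy at least $\log n-\cO(1)$ by~\cite{L66}, and at least $k$ because its last $k$ bits may be deleted. Our redundancy is thus asymptotically optimal for $k=o(\log n)$, and optimal up to a constant factor for every $k$.
\end{itemize}

A message $\bu\in\{0,1\}^n$ is encoded as
\[
\widetilde\x:=\bigl(\x,\,1,\,\Hloc(\x),\,\Hcor(\x)\bigr),\qquad
\x:=\bigl(E(\bu),\mathbf 0^k\bigr),\qquad m:=|\x|=n+k+1 .
\]
The map $E$ removes long periodic substrings (Section~\ref{sec:enc}). The $k$ zeros and the following $1$ let the decoder assume that both hashes are intact (Section~\ref{sec:sep}). The hash $\Hloc$ confines the deletions to an interval of length $M$ (Section~\ref{sec:loc}), and $\Hcor$ repairs that interval (Section~\ref{sec:cor}).

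\subsection{Encoding into strings without long periodic substrings}\label{sec:enc}
We use sequence replacement, as in~\cite{SB,KLBY}. Only aligned pieces are replaced, so no iteration is needed.

\begin{lemma}\label{lem:enc}
There is an injective map $E:\{0,1\}^n\to\{0,1\}^{n+1}$, computable and invertible in time $n\cdot\poly(k\log n)$, such that every periodic substring of $E(\bu)$ is shorter than $2\ell$.
\end{lemma}
\begin{proof}
\emph{Encoding:} Cut $\bu$ into pieces of length $\ell$ and a remainder shorter than $\ell$. Describe each periodic piece by the \emph{record}
\[
(1,\ \mathbf 0^k,\ \text{its index},\ \text{its least period},\ \text{its first $k$ bits}).
\]
With $\lceil\log n\rceil$ bits for the index and $\lceil\log k\rceil$ bits for the period, a record has length exactly $\ell$. Let $E(\bu)$ consist of all records, then a single $0$, then the non-periodic pieces in their original order, and then the remainder.

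\emph{Correctness:} A record is not periodic, since it starts with $(1,\mathbf 0^k)$. Hence a periodic substring of $E(\bu)$ contains no whole record and no whole piece. Its length is therefore at most $(\ell-1)+1+(\ell-1)$.

\emph{Decoding strategy:} Read records as long as the next bit is $1$, and then skip the $0$. Each record determines a piece and its place in $\bu$. The rest of $E(\bu)$ fills the other places in order. Both directions take time $\poly(\ell)$ per piece.
\end{proof}

\subsection{Protecting the hashes}\label{sec:sep}
This step is taken from~\cite{KE,BKPV}. Let $\widetilde\y$ be the received string and $d:=N-|\widetilde\y|$. If $d=0$, the decoder just inverts $E$. Otherwise it inspects the bit of $\widetilde\y$ in position $m+1-d$, which distinguishes two cases.
\begin{enumerate}
\item Some deletion lies to the right of $\x$. Then the window misses $E(\bu)$, and at most $d-1$ of the $k$ zeros are lost. So $\widetilde\y$ starts with $(E(\bu),\mathbf 0^{k-d+1})$, the inspected bit is $0$, and the decoder inverts $E$.
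\item All deletions lie in $\x$. Then $\widetilde\y=(\y,1,\Hloc(\x),\Hcor(\x))$ with $\x\to_i\y$ for some $i$, and the inspected bit is $1$.
\end{enumerate}
From now on we are in the second case and must recover $\x$ from $\y$ and the two hashes. By Lemma~\ref{lem:enc}, periodic substrings of $\x$ are shorter than $2\ell+k$. The string $\y$ consists of a prefix of $\x$, fewer than $k$ further bits, and a suffix of $\x$. Since $2(2\ell+k)+k<L$,
\begin{equation}\label{eq:aper}
\y\text{ has no periodic substring of length }L .
\end{equation}

\subsection{Locating deletions}\label{sec:loc}
We select markers by letting nearby positions compete, one bit at a time.

\begin{definition}
Given a string $\w$, call the positions in $[1,|\w|-L+1]$ \emph{alive}. In round $r=0,1,\dots,L-1$, every alive position $j$ shows the bit $w_{j+r}$, and it dies if it shows $0$ while an alive position within distance $k$ shows $1$. The positions that survive all rounds are the \emph{markers} of $\w$. They form the set $S(\w)$.
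\end{definition}

\begin{lemma}\label{lem:markers}
The markers have the following properties.
\begin{enumerate}
\item[(a)] Whether $j\in S(\w)$ depends only on the string $\w_{[j-\Delta,j+\Delta]}$, where entries beyond the ends of $\w$ are read as blanks.
\item[(b)] If $\w$ has no periodic substring of length $L$, then the number $\nu$ of markers in any interval $(s,s+\Delta]\subseteq[1,|\w|]$ satisfies $0<\nu<\Delta/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $r$, the string $\w_{[j-rk,\,j+rk+L)}$ determines whether $j$ is alive after $r$ rounds. This gives (a).

Two markers $j<j'$ within distance $k$ would have shown equal bits in every round, so $\w_{[j,j+L)}$ would have period $j'-j$. Thus markers are at least $k+1$ apart, and $\nu\le\Delta/(k+1)$. Next, whenever a position dies, some position within distance $k$ shows $1$ and so survives that round. Starting from the initially alive position $s+\Delta/2$ and moving by at most $k$ per round, we therefore reach a marker within distance $kL<\Delta/2$. Hence $\nu>0$.
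\end{proof}

The locating hash stores the number of markers and their sum:
\[
\Hloc(\x):=\Bigl(\,|S(\x)|\bmod 9\Delta,\ \ \sum_{j\in S(\x)}j\ \bmod 35\Delta^2m\Bigr).
\]
As in~\cite{LP,BKPV,YSG}, the point is that a VT-type sum varies monotonically with the position of the error.

\begin{lemma}\label{lem:loc}
From $\y$ and $\Hloc(\x)$ one can find an interval of length $M$ that contains the window $[i,i+k)$.
\end{lemma}
\begin{proof}
Call the multiples of $\Delta$ in $[0,|\y|]$ \emph{grid points}. For a grid point $s$, let $Y_s$ be obtained from $S(\y)$ by adding $d$ to every element larger than $s$. This is our guess for $S(\x)$ if the window is near $s$. Put
\[
\delta:=|S(\x)|-|S(\y)|,\qquad D:=\sum_{j\in S(\x)}j-\sum_{j\in S(\y)}j,
\]
and measure the error of the guess by
\begin{equation}\label{eq:G}
G(s):=\sum_{j\in S(\x)}(j-s)-\sum_{j\in Y_s}(j-s)
=D-\delta s-d\cdot\bigl|\{j\in S(\y):j>s\}\bigr| .
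\end{equation}

Let $s^\star$ be the grid point with $s^\star<i\le s^\star+\Delta$. By~\eqref{eq:edit} and Lemma~\ref{lem:markers}(a), the sets $S(\x)$ and $Y_{s^\star}$ agree outside $(s^\star-\Delta,s^\star+3\Delta]$. They thus differ in at most $4\Delta$ positions, each within $3\Delta$ of $s^\star$, which gives
\[
|\delta|\le4\Delta,\qquad |G(s^\star)|\le12\Delta^2,\qquad
|D|\le12\Delta^2+4\Delta m+km\le17\Delta^2m .
\]
So $\y$ and the residues in $\Hloc(\x)$ determine the integers $\delta$ and $D$, and the decoder can evaluate $G$ by~\eqref{eq:G}.

For consecutive grid points we have
\[
G(s+\Delta)-G(s)=d\nu-\delta\Delta,
\]
where $\nu$ counts the markers of $\y$ in $(s,s+\Delta]$. By~\eqref{eq:aper} and Lemma~\ref{lem:markers}(b), $0<d\nu<\Delta$. Hence the integer-valued function $G$ is strictly increasing on the grid if $\delta\le0$, and strictly decreasing if $\delta\ge1$.

The decoder picks any grid point $s$ with $|G(s)|\le12\Delta^2$. By monotonicity, $s$ is at most $24\Delta^2$ grid steps from $s^\star$. The window therefore lies in $(s-24\Delta^3,\,s+26\Delta^3]$.
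\end{proof}

\emph{Complexity:} The markers are found in $L$ rounds of $\cO(km)$ steps each, and one pass over $S(\y)$ evaluates $G$ on the whole grid. The total time is $n\cdot\poly(k\log n)$.

\subsection{Correcting deletions}\label{sec:cor}
We first protect a single block of length $2M$. If two blocks can produce the same output, then outside two windows one is a copy of the other with its middle part shifted. There are few choices for the windows and the shift, and the contents of the windows can be treated as erasures.

\begin{lemma}\label{lem:block}
There is a hash $h$ of $\cO(k+\log M)$ bits such that every $\z\in\{0,1\}^{2M}$ can be recovered from $h(\z)$ and any $\w$ with $\z\to_i\w$, without knowledge of $i$. Hashing and recovery take time $\poly(M)$.
\end{lemma}
\begin{proof}
\emph{Encoding:} Let $\beta:=\lceil4\log(2M)\rceil$ and let $p$ be the least prime above $2^\beta$. By Bertrand's postulate, $p<2^{\beta+1}$. Read $\z$ as a sequence of $\beta$-bit symbols $\bar z_1,\bar z_2,\ldots\in\F_p$, padding the last one with zeros. Two windows of length $k$ meet at most $\rho:=2\lceil k/\beta\rceil+2$ symbols. Define
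\[
\sigma(\z):=\Bigl(\sum_j j^r\bar z_j\Bigr)_{r\in[0,\rho)}\in\F_p^{\rho},
\qquad f_{\z}(T):=\sum_j\bar z_jT^{j-1}\in\F_p[T].
\]
Up to $\rho$ erased symbols can be computed from the others and $\sigma(\z)$ by solving a Vandermonde system. Consequently:
\begin{itemize}
\item[$(*)$] At most one string has a given value of $\sigma$ and given bits outside two given windows of length $k$. It can be found, or shown not to exist, in time $\poly(M)$.
\end{itemize}
Call $\z'\in\{0,1\}^{2M}\setminus\{\z\}$ a \emph{rival} of $\z$ if $\sigma(\z')=\sigma(\z)$ and, for some $a\le b$ in $[1,2M-k+1]$ and some $e$ with $1\le|e|\le k$,
\begin{equation}\label{eq:rival}
z'_t=z_t\quad\text{for }t\notin[a,b+k),\qquad\qquad
z'_t=z_{t+e}\quad\text{for }t\in[a+k,b).
\end{equation}
These conditions fix $\z'$ outside the windows $[a,a+k)$ and $[b,b+k)$. By $(*)$, each triple $(a,b,e)$ yields at most one rival. So there are at most $(2M)^3$ rivals, and they can be listed in time $\poly(M)$. For each rival $\z'$, the nonzero polynomial $f_{\z}-f_{\z'}$ has fewer than $2M$ roots. Since $p>(2M)^4$, some $\alpha\in\F_p$ is a root of none of these polynomials. Find the least such $\alpha$ by trying all $p=\cO(M^4)$ values, and set
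\[
h(\z):=\bigl(\sigma(\z),\ \alpha,\ f_{\z}(\alpha)\bigr).
\]
This takes $(\rho+2)(\beta+1)=\cO(k+\log M)$ bits.

\emph{Decoding strategy:} For each $j\in[1,2M-k+1]$, use $(*)$ to find the string $\z'$ with $\z'\to_j\w$ and $\sigma(\z')=\sigma(\z)$, if there is one. The choice $j=i$ gives $\z$. Every other string found is a rival of $\z$, with $a=\min(i,j)$ and $b=\max(i,j)$. Indeed, let $d=2M-|\w|$. By~\eqref{eq:edit}, $\z'$ and $\z$ agree outside $[a,b+k)$, and for $t\in[a+k,b)$ we have
\[
z'_t=w_t=z_{t+d}\quad\text{if }i<j,\qquad\qquad
z'_t=w_{t-d}=z_{t-d}\quad\text{if }j<i,
\]
which is~\eqref{eq:rival}. Thus $\z$ is the only string found that satisfies $f_{\z'}(\alpha)=f_{\z}(\alpha)$.
\end{proof}

To protect all of $\x$, we add up the hashes of the even blocks and of the odd blocks as in~\cite{BKPV}, letting the blocks overlap by half as in~\cite{YG}.

\emph{Encoding:} Extend $\x$ and $\y$ to the right by zeros, which preserves~\eqref{eq:edit}. For integers $0\le q<m/M$, let $\z_q:=\x_{(qM,(q+2)M]}$. With $\oplus$ denoting bitwise addition modulo $2$, put
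\[
\Hcor(\x):=\Bigl(\bigoplus_{q\text{ even}}h(\z_q),\ \bigoplus_{q\text{ odd}}h(\z_q)\Bigr).
\]

\emph{Decoding strategy:} Every subinterval of $[1,m]$ of length at most $M$ lies in a block, so Lemma~\ref{lem:loc} provides a block $\z_q$ that contains the window. By~\eqref{eq:edit}, all bits of $\x$ outside this block can be read from $\y$. The other blocks whose index has the parity of $q$ are disjoint from $\z_q$ and hence known. Subtracting their hashes from the corresponding sum leaves $h(\z_q)$. Lemma~\ref{lem:block}, applied with $\w=\y_{(qM,(q+2)M-d]}$, now recovers $\z_q$ and with it $\x$.

\emph{Complexity:} There are $\lceil m/M\rceil$ blocks, and each takes time $\poly(M)$. The total is $n\cdot\poly(k\log n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case the decoder obtains $E(\bu)$, and hence $\bu$, and every step runs in time $n\cdot\poly(k\log n)$. The redundancy is
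\[
N-n=(k+2)+\underbrace{\log m+\cO(\log\Delta)}_{\Hloc}+\underbrace{\cO(k+\log M)}_{\Hcor}
=\log n+\cO(k+\log\log n),
\]
because $m\le(k+2)n$ and $\Delta\le M=\poly(k\log n)$.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have given an elementary proof of the theorem of Bitar \emph{et al.}, with redundancy $\log n+\cO(k+\log\log n)$ and no restriction on $k$. The parameters were chosen to keep the proof short, and the polynomial in the running time has a large degree. For fixed $k$, the term $\log\log n$ is known to be unnecessary~\cite{YG}. We do not know whether redundancy $\log n+\cO(k)$ can be achieved for all $k$ in time $n\cdot\poly(k\log n)$.

\end{document}
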